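\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shU}{\mathcal{U}}
\newcommand{\shV}{\mathcal{V}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\pr}{\operatorname{pr}}
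\newcommand{\id}{\operatorname{id}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[The ring of all vector bundles]
{The ring of all vector bundles on an elliptic curve in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14L05, 20C20}

\begin{abstract}
We decompose the tensor product of any two vector bundles on an elliptic curve in any characteristic, and determine the resulting ring. In characteristic $p>0$ it is reduced, the generic points of its spectrum form a Cantor space, and each irreducible component is given explicitly. Over a fixed algebraically closed field exactly two such rings occur, one for ordinary and one for supersingular curves. For the subring of unipotent bundles we also describe how the components are glued. Schr\"oer showed that this subring does not depend on the formal group law. We prove the opposite in every dimension $g\geq 2$: there the decomposition of products determines the formal group law.
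\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $E$ be an elliptic curve over an algebraically closed field $k$. The indecomposable vector bundles on $E$ form a basis of a ring $A=A(E)$, in which multiplication is the tensor product. Atiyah \cite{Atiyah 1957} found this basis in all characteristics, and worked out the multiplication in characteristic zero. For characteristic $p>0$, Oda \cite{Oda 1971} described the bundles by means of isogenies and computed the product of a stable bundle with its dual; see also Mukai \cite{Mukai 1978}, Section 7.

Schr\"oer \cite{Schroer 2009} studied the subring $R\subset A$ spanned by the unipotent bundles. He proved that $R$ depends only on $p$, and that its spectrum has infinitely many irreducible components if $p>0$. He also determined the spectrum of the smaller ring $R_\infty\subset R$ spanned by the indecomposable unipotent bundles of $p$-power rank. As he pointed out, $R$ is the modular representation ring of the $p$-adic integers. So its multiplication table and its characters are known from the work of Green \cite{Green 1962} and Renaud \cite{Renaud 1979}, and Almkvist and Fossum \cite{Almkvist; Fossum 1978} gave generators and relations; compare \cite{Darpo; Herschend 2008}. These results do not cover bundles whose slope has denominator divisible by $p$, and I know of no treatment of arbitrary products of such bundles.

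The aim of this paper is to pass from $R_\infty$ to the whole ring $A$, and to find out how far the independence of the curve extends. The main idea is that multiplication by $n$ on $E$ defines an idempotent $e_n\in A\otimes\QQ$, and that pulling back along this isogeny loses no information on the corresponding direct factor, even if it is inseparable.

There are four main results. First, we obtain the complete multiplication table. Semistable bundles of slope $\mu$ have the form $\Phi_\mu(T)$ for torsion sheaves $T$. If $r,r',r''$ are the denominators of $\mu,\mu',\mu+\mu'$, and $l=\lcm(r,r')$, then
$$
\Phi_\mu(T)\otimes\Phi_{\mu'}(T')\simeq
\Phi_{\mu+\mu'}\Bigl([l/r'']^*\bigl([l/r]_*T\star[l/r']_*T'\bigr)\Bigr)^{\oplus\gcd(r,r',r'')},
$$
where $\star$ is convolution (Theorem \ref{table}). This holds over every field. For algebraically closed $k$ it yields an isomorphism of rings (Theorem \ref{graded ring})
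$$
A\simeq\bigoplus_{\mu=d/r\in\QQ} r\,e_r\,R[E(k)]\,t^{\mu}.
$$

Second, we describe the spectra for $p>0$. The irreducible components of $\Spec(R)$ are parametrized by a Cantor space. One of them is $\Spec(\ZZ)$, the others are copies of $\Spec\ZZ[2\cos(2\pi/p)]$, and they are glued over the primes $p$ and $2$ (Theorems \ref{spectrum R} and \ref{conductor}). This part is derived from the presentation of Almkvist and Fossum. From it we obtain all components of $\Spec(A)$ (Theorem \ref{spectrum A}).

Third, the abstract ring $A(E)$ and the abstract group $E(k)$ determine each other for $p>0$ (Theorem \ref{classification}). So $A$, unlike $R$, distinguishes ordinary from supersingular curves. Over a fixed field it detects nothing else.

Fourth, Schr\"oer's independence result holds in dimension one only. If two formal group laws of dimension $g\geq2$ give isomorphic convolution products for all pairs of modules, then they are equal (Theorem \ref{rigidity}). That tensor products can depend on the comultiplication is known for finite-dimensional Hopf algebras, by work of Carlson and Iyengar \cite{Carlson; Iyengar 2016} and Bloom \cite{Bloom 2024}, \cite{Bloom 2025}. The point here is that the comultiplication can be recovered.

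Section \ref{convolution} collects what we need on torsion sheaves, and Section \ref{products} contains the multiplication table. Sections \ref{green} and \ref{cantor} treat the spectra of $R$ and $A$. Section \ref{higher} deals with higher dimensions.

\section{Convolution and isogenies}
\label{convolution}

Let $k$ be algebraically closed of characteristic $p\geq 0$, and let $E$ be an elliptic curve over $k$. Put $\Gamma=E(k)$, write $\O(d)$ for the invertible sheaf attached to $d$ times the origin, and let $\shP$ be the normalized Poincar\'e bundle on $E\times E$, with fibers $\shP_x=\O_E(x)\otimes\O(-1)$.

Let $A$ and $C$ be the Grothendieck groups, with respect to direct sums, of vector bundles and of coherent torsion sheaves on $E$. By the Krull--Schmidt Theorem \cite{Atiyah 1956} they are free on the indecomposable objects. Hence two objects are isomorphic once their classes agree after tensoring with $\QQ$. We use the same symbol for an object and its class, and write $A_\QQ=A\otimes\QQ$, and so on.

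The \emph{convolution} $T\star T'$ is the direct image of $T\boxtimes T'$ under the addition map. It makes $C$ a commutative ring. Let $f_m$ be the class of $\O_E/\maxid_0^m$, with $f_0=0$, and let $\delta_x$ be the class of the residue field at $x\in\Gamma$. The $f_m$ span the convolution ring $R$ of \cite{Schroer 2009}, Section 2, which depends only on $p$. The elements $f_m\delta_x$ with $m\geq1$ form a basis of $C$, so $C=R[\Gamma]$ is a group ring.

Let $[n]:E\ra E$ be multiplication by $n\geq1$, and let $q=q(n)$ be its inseparable degree. Thus $q=1$ if $p=0$. Otherwise $q=p^{hv_p(n)}$, where $h=1$ for ordinary and $h=2$ for supersingular curves. Since $[n]$ has ramification index $q$ at every point,
\begin{equation}
\label{explicit}
\begin{split}
[n]^*(f_m\delta_x)&=f_{qm}\sum_{ny=x}\delta_y,\\
[n]_*(f_{aq+b}\,\delta_x)&=\bigl(bf_{a+1}+(q-b)f_a\bigr)\delta_{nx}\qquad(0\leq b\leq q).
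\end{split}
\end{equation}
We define $e_n=n^{-2}[n]^*(1)\in C_\QQ$.

\begin{lemma}
\label{idempotents}
For all $m,n\geq1$ and $T,T'\in C$ the following hold.
\begin{enumerate}
\item The map $[n]_*:C\ra C$ is a surjective ring homomorphism, and $[n]_*[n]^*=n^2$.
\item We have $T\cdot[n]^*T'=[n]^*([n]_*T\cdot T')$. In particular $[n]^*[n]_*T=n^2e_nT$ and $[n]^*C=n^2e_nC$.
\item We have $[m]_*e_{mn}=e_n$ and $e_me_n=e_{\lcm(m,n)}$.
\end{enumerate}
\end{lemma}

\proof
The map $[n]_*$ is multiplicative because $[n]$ is a homomorphism. It is surjective because $\Gamma$ is divisible and $[n]_*(f_{aq+1}-f_{aq})=f_{a+1}-f_a$. The sheaf $[n]_*\O_E$ is free of rank $n^2$ near any finite set, so the projection formula gives the rest of (i).

The addition map $E\times E\ra E$ is the base change along $[n]$ of the map $(x,y)\mapsto nx+y$, and the induced map $E\times E\ra E\times E$ is $\id\times[n]$. Flat base change gives the first formula in (ii). For the others, put $T'=1$ and use surjectivity.

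The first formula in (iii) follows from (i). If $m$ divides $n$, it gives $[n]_*e_m=1$, whence $e_ne_m=e_n$ by (ii). If $m,n$ are coprime, addition is an isomorphism $E[m]\times E[n]\ra E[mn]$, whence $e_me_n=e_{mn}$. The general case follows by factoring into prime powers.
\qed

\medskip
We shall use the classification of vector bundles in the following form. Slopes are always written as $\mu=d/r$ in lowest terms, with $r\geq1$.

\begin{proposition}
\label{atiyah}
Every indecomposable bundle on $E$ is semistable. For each $\mu=d/r$ there is a bundle $\shU_\mu$ on $E\times E$ whose restriction to $\{x\}\times E$ is the unique stable bundle of rank $r$ with determinant $\O(d)\otimes\shP_x$. The functor
$$
\Phi_\mu(T)=\pr_{2*}(\shU_\mu\otimes\pr_1^*T)
$$
is an equivalence from torsion sheaves to semistable bundles of slope $\mu$.
\end{proposition}

\proof
This is the theorem of Atiyah \cite{Atiyah 1957}, in the form given in \cite{Polishchuk 2003}, Chapter 14, and \cite{BBDG 2006}, Section 2.3. The equivalence is obtained there as a composite of Fourier--Mukai transformations, shifts and twists by powers of $\O(1)$. Its kernel has stable bundles as fibers, hence is locally free. The determinant map $E\ra\Pic^d_E$ of this family is bijective. Its differential at a stable bundle $\shS$ is the trace map $\Ext^1(\shS,\shS)\ra H^1(E,\O_E)$, which is Serre dual to the bijection $k\ra\End(\shS)$. So it is an isomorphism, and we use it to reparametrize the family.
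\qed

\medskip
Thus the $\Phi_\mu(f_m\delta_x)$ form a basis of $A$. We take $\shU_0=\shP$ and write $\Phi=\Phi_0$. Then $\Phi(f_m)=\shF_m$ is the indecomposable unipotent bundle of rank $m$. By Mukai \cite{Mukai 1981}, Section 3, the functor $\Phi$ turns convolution into tensor product. Moreover, for an isogeny $\pi:E'\ra E$ with dual $\rho:E\ra E'$ we have
\begin{equation}
\label{exchange}
\pi^*\Phi(T)\simeq\Phi(\rho_*T)\quad\text{and}\quad\pi_*\Phi(T')\simeq\Phi(\rho^*T').
\end{equation}
We regard $A$ as a $C$-algebra via $\Phi$. Then $[n]_*\O_E=n^2e_n$, and the projection formula gives
\begin{equation}
\label{push pull}
[n]_*[n]^*\shV=n^2e_n\shV\quad\text{for all }\shV\in A.
\end{equation}

\section{Products of arbitrary bundles}
\label{products}

We begin with the case that one of the two slopes is zero.

\begin{lemma}
\label{module}
We have $\Phi_\mu(T)\otimes\Phi(T')\simeq\Phi_\mu(T\star[r]_*T')$. In particular, $e_r\Phi_\mu(T)=\Phi_\mu(T)$.
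\end{lemma}

\proof
Let $a:E\times E\ra E$ be the map $(x,y)\mapsto x+ry$. The bundles $\pr_{13}^*\shU_\mu\otimes\pr_{23}^*\shP$ and $(a\times\id)^*\shU_\mu$ on $E^3$ restrict on each $\{(x,y)\}\times E$ to stable bundles with the same rank and determinant. These restrictions are isomorphic and simple. By Grauert's theorem, the two bundles differ by the preimage of an invertible sheaf on $E\times E$. This sheaf is trivial on the finite support of $T\boxtimes T'$. Tensoring with $\pr_{12}^*(T\boxtimes T')$ and applying $\pr_{3*}$ gives the formula. The last statement holds because $[r]_*e_r=1$.
\qed

\begin{lemma}
\label{pullback}
If $l=ru$ with $u\geq1$, then $[l]^*\Phi_\mu(T)\simeq\bigl(\O(l^2\mu)\otimes\Phi([u]_*T)\bigr)^{\oplus r}$.
\end{lemma}

\proof
By \eqref{exchange} and $[u]^*\O(1)\simeq\O(u^2)$, we may assume $u=1$. We first treat $\shS=\Phi_\mu(1)$, following Oda's idea \cite{Oda 1971} of writing it as a direct image. Choose dual isogenies $\rho:E\ra E'$ and $\pi:E'\ra E$ of degree $r$, and let $K=\ker(\pi)$. Let $\sigma\in\Gamma$ be the sum of the points in the divisor $\ker(\rho)$. Then $r\sigma=0$, and $2\sigma=0$ by symmetry. As $r$ or $d$ is odd, we get $(d-1)\sigma=0$.

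Choose $y\in E'(k)$ with $\pi(y)=-\sigma$, and put $\shL=\O_{E'}(d)\otimes\shP_y$. Then
$$
\rho^*\shL\simeq\O(rd)\otimes\shP_{d\sigma-\sigma}\simeq\O(rd).
$$
By \eqref{exchange} we have $\pi_*\O_{E'}\simeq\Phi(\O_{\ker(\rho)})$, which has determinant $\shP_\sigma$. The norm of $\shL$ is $\O(d)\otimes\shP_{-\sigma}$. So $\pi_*\shL$ has rank $r$ and determinant $\O(d)$.

The fiber product of $\pi$ and $[r]=\pi\rho$ is $K\times E$, with the maps $m(a,z)=a+\rho(z)$ and $\pr_2$. Hence $[r]^*\pi_*\shL\simeq\pr_{2*}m^*\shL$. By the theorem of the cube, $m^*\shL$ is the tensor product of $(\shL|_K)\boxtimes\rho^*\shL$ with the preimage of $\shP$ under $(a,z)\mapsto(\pm d\pi(a),z)$. The last factor is trivial, because $\pi$ vanishes on the scheme $K$. Therefore $[r]^*\pi_*\shL\simeq\O(rd)^{\oplus r}$. It follows that $\pi_*\shL$ is semistable, hence stable, hence isomorphic to $\shS$. This settles the case $T=1$.

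For general $T$, Lemmas \ref{idempotents} and \ref{module} give
$$
r^2\Phi_\mu(T)=\Phi_\mu([r]_*[r]^*T)=\shS\cdot\Phi([r]^*T).
$$
Applying $[r]^*$ turns the right-hand side into $r\,\O(rd)\cdot\Phi([r]_*[r]^*T)=r^3\,\O(rd)\cdot\Phi(T)$. Now cancel $r^2$.
\qed

\begin{theorem}
\label{table}
Let $\mu,\mu'$ and $\mu''=\mu+\mu'$ have denominators $r,r',r''$. Put $l=\lcm(r,r')$, write $l=ru=r'v=r''w$, and let $c=\gcd(r,r',r'')$. Then for all torsion sheaves $T,T'$,
$$
\Phi_\mu(T)\otimes\Phi_{\mu'}(T')\simeq\Phi_{\mu''}\bigl([w]^*([u]_*T\star[v]_*T')\bigr)^{\oplus c}.
$$
\end{theorem}

\proof
At each prime, the largest of the valuations of $r,r',r''$ occurs at least twice. Hence $rr'r''=cl^2$. Put $Y=[u]_*T\star[v]_*T'$, and call the two sides $\shV$ and $\shV'$. By Lemma \ref{pullback},
$$
[l]^*\shV=rr'\,\O(l^2\mu'')\Phi(Y)\quad\text{and}\quad
[l]^*\shV'=cr''w^2\,\O(l^2\mu'')\Phi(Y).
$$
These agree, since $cr''w^2=cl^2/r''=rr'$. From \eqref{push pull} we get $e_l\shV=e_l\shV'$.

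By Lemma \ref{module}, the class $\shV$ is fixed by $e_r$ and $e_{r'}$, hence by $e_l=e_re_{r'}$. The same lemma shows that $e_l$ acts on $\Phi_{\mu''}(C)_\QQ$ as multiplication by $[r'']_*e_l=e_w$ on $C_\QQ$. The idempotent $e_w$ fixes $[w]^*Y$, so $e_l$ fixes $\shV'$. Thus $\shV=\shV'$.
\qed

\medskip
Together with \eqref{explicit} and the known products $f_mf_n$ (\cite{Green 1962}, \cite{Renaud 1979}), this decomposes every tensor product into indecomposables. For example, let $p>0$ and $\shS=\Phi_{1/p}(1)$. Then
$$
\begin{array}{c|cc}
&\shS\otimes\shS^\vee&\shS\otimes\shF_{p+1}\\ \hline
E\text{ ordinary}&\bigoplus_{px=0}\shF_p\otimes\shP_x&\Phi_{1/p}(f_2)\oplus\shS^{\oplus(p-1)}\\
E\text{ supersingular}&\shF_{p^2}&\shS^{\oplus(p+1)}
\end{array}
$$
where the first column is Oda's result. The table has a simple ring-theoretic meaning. Let $C_\QQ[t^\QQ]$ be the group ring of $\QQ$ over $C_\QQ$.

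\begin{theorem}
\label{graded ring}
The additive map
$$
\theta:A\longrightarrow C_\QQ[t^\QQ],\qquad\Phi_\mu(T)\longmapsto r^{-1}[r]^*(T)\,t^\mu
$$
is an injective ring homomorphism. Its image is $\bigoplus_{\mu=d/r}re_rC\,t^\mu$.
\end{theorem}

\proof
Injectivity and the description of the image follow from Lemma \ref{idempotents}. In the notation of the previous proof, multiplicativity amounts to
$$
(rr')^{-1}\,[r]^*T\cdot[r']^*T'=(c/r'')\,[l]^*Y.
$$
Both sides lie in $e_lC_\QQ$, on which $[l]_*$ is injective by Lemma \ref{idempotents}(ii). Both are sent to $rr'Y$.
\qed

\medskip
The ground field need not be algebraically closed for these results. The functors $\Phi_\mu$ are defined over any field of definition of $E$ and commute with field extensions. By the Noether--Deuring Theorem, coherent sheaves on $E$ that become isomorphic over the algebraic closure are isomorphic. So Theorem \ref{table} holds verbatim over any field. So does Theorem \ref{graded ring}, provided that one writes the image as $\bigoplus r^{-1}[r]^*(C)\,t^\mu$.

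\section{Application of Green's formulas}
\label{green}

In this section and the next we assume $p>0$. The span $G_n\subset R$ of $f_1,\ldots,f_{p^n}$ is the modular representation ring of the cyclic group of order $p^n$; see \cite{Schroer 2009}, Section 2. Put $q=p^n$ and $\chi_n=f_{q+1}-f_{q-1}$. Green's formulas (\cite{Green 1962}, \cite{Almkvist; Fossum 1978}; they are reproduced in \cite{Jolliffe; Spencer 2021}, Section 2.1) state that $f_qf_s=sf_q$ for $s\leq q$, that $f_{q-1}^2=1+(q-2)f_q$, and that
$$
\chi_nf_s=\begin{cases}
f_{s+q}-f_{q-s}&\text{if }0\leq s\leq q,\\
f_{s+q}+f_{s-q}&\text{if }q\leq s\leq(p-1)q,\\
f_{s-q}+2f_{pq}-f_{2pq-q-s}&\text{if }(p-1)q\leq s\leq pq.
\end{cases}
$$
In particular, $\omega_n=f_q-f_{q-1}$ satisfies $\omega_n^2=1$ and $\omega_nf_q=f_q$. Define polynomials by $U_0=0$, $U_1=1$ and $U_{j+1}=YU_j-U_{j-1}$, and put
$$
\Theta(Y)=(Y-2)U_p(Y),\qquad y_n=\omega_n\chi_n.
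$$
The next statement is the presentation of Almkvist and Fossum \cite{Almkvist; Fossum 1978}, after a substitution that separates the variables.

\begin{proposition}
\label{presentation}
We have $G_n=\ZZ[y_0,\ldots,y_{n-1}]/(\Theta(y_0),\ldots,\Theta(y_{n-1}))$, and $f_{p^n}=\prod_{i<n}U_p(y_i)$.
\end{proposition}

\proof
The first two cases of Green's formula give, by induction on $j$,
$$
f_{jq+s}=U_{j+1}(\chi_n)f_s+U_j(\chi_n)f_{q-s}\qquad(0\leq j\leq p-1,\ 0\leq s\leq q).
$$
So $\chi_n$, and hence $y_n$, generates $G_{n+1}$ over $G_n$. Inserting these expressions into the third case, for the index $(p-1)q+1$, gives $(\chi_n-2\omega_n)U_p(\chi_n)=0$. Since $\omega_n^2=1$ and $U_p$ is even or odd, we get $\Theta(y_n)=0$. The resulting surjection $G_n[Y]/(\Theta)\ra G_{n+1}$ is bijective, because both sides are free of rank $pq$ over $\ZZ$. Finally, $f_{pq}=U_p(\chi_n)f_q=U_p(y_n)f_q$.
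\qed

\medskip
The roots of $\Theta$ are the $p$ distinct numbers $2\cos(\pi a/p)$ with $0\leq a<p$. Call this set $\Omega$. It lies in $\oo=\ZZ[\zeta+\zeta^{-1}]$, where $\zeta=e^{2\pi i/p}$. For $p=2$ we have $\Omega=\{2,0\}$. For odd $p$,
$$
\Omega=\{2\}\cup\Omega_+\cup\Omega_-,\qquad\Omega_\pm=\{\pm(\zeta^a+\zeta^{-a})\mid 1\leq a\leq(p-1)/2\}.
$$
Each of $\Omega_\pm$ is a Galois orbit, and each of their elements generates the Dedekind ring $\oo$. The element $\varpi=2-\zeta-\zeta^{-1}$ generates the prime over $p$, and $2$ is unramified. Write $\sim$ for equality up to units. From
$$
(\zeta^a+\zeta^{-a})\pm(\zeta^b+\zeta^{-b})=\zeta^{-a}(1\pm\zeta^{a+b})(1\pm\zeta^{a-b})
$$
we get, for odd $p$ and distinct $\alpha,\beta\in\Omega$,
\begin{equation}
\label{differences}
\alpha-\beta\sim\begin{cases}
\varpi&\text{if both or neither of $\alpha,\beta$ lie in }\Omega_-,\\
2&\text{if }\beta=-\alpha,\\
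1&\text{otherwise.}
\end{cases}
\end{equation}
We identify a sequence $s\in\Omega^\NN$ with the homomorphism $s:R\ra\oo$ given by $y_i\mapsto s_i$. Let $Z_s\subset\Spec(R)$ be the closed subscheme defined by its kernel.

\begin{theorem}
\label{spectrum R}
The ring $R$ is reduced and integral over $\ZZ$, and its spectrum is connected.
\begin{enumerate}
\item The irreducible components are the $Z_s$, and $Z_s=Z_{s'}$ if and only if $s,s'$ are Galois conjugate. The space $\Spec(R_\QQ)$ is a Cantor space.
\item We have $Z_s=\Spec(\ZZ)$ for $s=(2,2,\ldots)$, and $Z_s\simeq\Spec(\oo)$ otherwise.
\item For $p=2$, any two distinct components meet in the same reduced point, of characteristic two.
\item For odd $p$, the intersection of distinct components $Z_s,Z_{s'}$ is finite and reduced, and lies over the primes $p$ and $2$. They meet over $p$ if and only if $\{i\mid s_i\in\Omega_-\}=\{i\mid s'_i\in\Omega_-\}$. They meet over $2$ if and only if some conjugate of $s'$ has $i$-th entry $\pm s_i$ for all $i$.
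\end{enumerate}
\end{theorem}

\proof
By Proposition \ref{presentation}, $G_n$ is finite and free over $\ZZ$, and $G_n\otimes\QQ$ is the product of number fields indexed by the Galois orbits in $\Omega^n$. Passing to the limit gives reducedness, integrality, and the list of components. The space $\Spec(R_\QQ)$ is the inverse limit of these finite sets of orbits. Each point of one level has at least two preimages in the next, so the limit is a Cantor space. Assertion (ii) is clear. So is (iii), because the two roots differ by $2$.

Let $p$ be odd. The components $Z_s,Z_{s'}$ meet over a prime number if and only if $s$ is congruent to a conjugate of $s'$ modulo a maximal ideal of $\oo$ over it. So \eqref{differences} gives the criteria in (iv). For reducedness we may assume $s_i\neq2$ for some $i$. Then $Z_s\cap Z_{s'}=\Spec(\oo/J)$, and it suffices to show $2\varpi\in J$. If $s'_i$ is not conjugate to $s_i$, then $J$ contains the value at $s_i$ of the minimal polynomial of $s'_i$, which divides $2\varpi$ by \eqref{differences}. Otherwise we may assume $s'_i=s_i$. The two maps $\oo\ra\oo/J$ coming from $s$ and $s'$ then agree on a generator, so $J$ contains every $s_j-s'_j$. One of these is nonzero and divides $2\varpi$.

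For any $p$, each root is linked to $2$ by a chain of congruences modulo maximal ideals of $\oo$. Changing one coordinate at a time, we see that $\Spec(G_n)$ is connected. Hence so is $\Spec(R)$.
\qed

\medskip
Although two components always meet in a reduced scheme, the components taken together are glued to higher and higher order. This is measured by the conductor. The normalization of $G_n$ is $\tilde G_n=\prod\oo_s$, where $s$ runs over the Galois orbits in $\Omega^n$ and $\oo_s=\ZZ[s_0,\ldots,s_{n-1}]$.

\begin{theorem}
\label{conductor}
The conductor of $G_n\subset\tilde G_n$ is $\prod c_s\oo_s$. Here $c_s=p^n$ if $p=2$ or $s=(2,\ldots,2)$. In all other cases
$$
c_s=2^{a+b}\,p^{\,n-1}\,\varpi^{1-b},
$$
where $a$ and $b$ are the numbers of entries of $s$ in $\Omega_+$ and in $\Omega_-$.
\end{theorem}

\proof
Put $\Delta=\prod_{i<n}\Theta'(y_i)$. By Euler's formula, applied to each tensor factor, the dual of $G_n$ under the trace form is $\Delta^{-1}G_n$. Hence $x\tilde G_n\subset G_n$ if and only if $x\Delta^{-1}$ lies in the dual of $\tilde G_n$. So $c_s$ is the quotient of $\prod\Theta'(s_i)$ by the different of $\oo_s$. For $p=2$ we have $\Theta'(s_i)=\pm2$. For odd $p$ we have $p\sim\varpi^{(p-1)/2}$, and \eqref{differences} gives $\Theta'(\alpha)\sim p$, $2p$ or $2p/\varpi$, according as $\alpha=2$, $\alpha\in\Omega_+$ or $\alpha\in\Omega_-$. It also shows that the different of $\oo$ is generated by $p/\varpi$.
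\qed

\medskip
To compare with \cite{Schroer 2009}, let $\nu(s)\in\NN\cup\{\infty\}$ be the first index $i$ with $s_i\neq2$. By Proposition \ref{presentation},
\begin{equation}
\label{level}
s(f_{p^n})=\begin{cases}p^n&\text{if }n\leq\nu(s),\\0&\text{otherwise.}\end{cases}
\end{equation}
So $\nu$ is the map from $\Spec(R_\QQ)$ onto the space $\Spec(R_\infty\otimes\QQ)=\NN\cup\{\infty\}$ found there. Its fiber over each finite point is again a Cantor space. The extension $R_\infty\subset R$ is integral, as was suggested at the end of that paper.

\section{Cantor spaces of components}
\label{cantor}

We return to the ring $A$. As $\Gamma$ is divisible, we may write $\Gamma=\Gamma_0\oplus W$, where $\Gamma_0$ is the torsion subgroup and $W$ is a $\QQ$-vector space. Put $D=R[\Gamma_0]$, so that $C=D[W]$. A homomorphism $\psi:D\ra\bar\QQ$ is a pair $(s,\xi)$, with $s\in\Omega^\NN$ and $\xi$ a character of $\Gamma_0$. Its image $\oo_\psi$ is generated by the $s_i$ and the values of $\xi$.

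By \eqref{explicit} and \eqref{level}, we have $\psi(e_r)=1$ if $q(r)\leq p^{\nu(s)}$ and $\xi$ is trivial on the $r$-torsion points. Otherwise $\psi(e_r)=0$. By Lemma \ref{idempotents}(iii), the set
$$
\QQ_\psi=\{d/r\in\QQ\mid\psi(e_r)=1\}
$$
is a subgroup of $\QQ$ containing $\ZZ$.

\begin{theorem}
\label{spectrum A}
The ring $A$ is reduced, and integral over $\ZZ[\Pic(E)]$. The irreducible components of $\Spec(A)$ correspond bijectively to the Galois orbits of pairs $\psi=(s,\xi)$, and their generic points form a Cantor space. The component attached to $\psi$ is the spectrum of
$$
\bigoplus_{\mu=d/r\in\QQ_\psi}r\,\oo_\psi[W]\,t^\mu\ \subset\ \oo_\psi[W][t^\QQ].
$$
\end{theorem}

\proof
We identify $A$ with its image under $\theta$. It is generated over $C$ by the elements $re_rt^{d/r}$, whose $r$-th powers lie in $C[t^{\pm1}]=R[\Pic(E)]$. This gives integrality.

The ring $D_\QQ$ is a filtered union of finite products of number fields. So it is reduced of dimension zero, and its primes $\pp$ are the kernels of the $\psi$, taken up to conjugation. It is countable. Each nonzero idempotent involves only finitely many $y_i$, and can be split further by means of another one. Hence $\Spec(D_\QQ)$ is a Cantor space.

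By Theorem \ref{graded ring} we have $A_\QQ=\bigoplus e_rD_\QQ[W]t^\mu$, which is a direct summand of the $D_\QQ$-module $D_\QQ[W][t^\QQ]$. So $A_\QQ/\pp A_\QQ$ is the group ring of the torsion-free group $W\times\QQ_\psi$ over the field $D_\QQ/\pp$, and is a domain. The primes $\pp A_\QQ$ have intersection zero, so $A$ is reduced. Every prime of $A_\QQ$ contains exactly one of them, so they are the minimal primes. Since $A$ is torsion-free, they correspond to the minimal primes of $A$. The bijection $\pp\mapsto\pp A_\QQ$ is a homeomorphism, because an element lies in $\pp A_\QQ$ if and only if its finitely many coefficients lie in $\pp$. Finally, the displayed ring is the image of $A$ in $A_\QQ/\pp A_\QQ$.
\qed

\medskip
In particular, $A$ is reduced over any ground field of characteristic $p$, because it embeds into the ring formed over the algebraic closure. We can now say exactly what $A$ remembers about the curve.

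\begin{theorem}
\label{classification}
Let $E$ and $E'$ be elliptic curves over algebraically closed fields $k$ and $k'$ of positive characteristics. The following are equivalent:
\begin{enumerate}
\item The rings $A(E)$ and $A(E')$ are isomorphic.
\item There is an isomorphism of rings $A(E)\ra A(E')$ that matches the indecomposable bundles and preserves rank and degree.
\item The groups $E(k)$ and $E'(k')$ are isomorphic.
\end{enumerate}
For $k=k'$ they hold if and only if the curves are both ordinary or both supersingular.
\end{theorem}

\proof
The $\ell$-primary part of $\Gamma$ is $(\QQ_\ell/\ZZ_\ell)^2$ for $\ell\neq p$, and $(\QQ_p/\ZZ_p)^{2-h}$ for $\ell=p$. So $\Gamma$ determines $p$ and $h$, hence the ring $R$ and the maps \eqref{explicit}. By Theorem \ref{table}, (iii) implies (ii). Clearly (ii) implies (i).

It remains to recover $\Gamma$ from $A$. By Theorem \ref{spectrum A}, the function field of each component has transcendence degree $1+\dim W$ over $\QQ$. This recovers $W$. We claim that $\Gamma_0$ is the group of squares of units of finite order in $A$.

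Let $\varepsilon$ be such a unit. In the group ring of a torsion-free abelian group over a field, only the constants are algebraic. Applying this for all $\psi$ gives $\varepsilon\in D$. Write $\varepsilon=\sum a_x\delta_x$, with $a_x\in R$ and $x$ in a finite subgroup of $\Gamma_0$. Every $\psi(\varepsilon)$ is a root of unity and the $s(a_x)$ are real, so Parseval's identity gives $\sum_xs(a_x)^2=1$ for all $s$. Hence all conjugates of the algebraic integer $s(a_x)$ lie in $[-1,1]$. Taking norms shows $s(a_x)\in\{0,\pm1\}$. Thus $a_x^2$ is idempotent, and equals $0$ or $1$ by Theorem \ref{spectrum R}. It follows that $\varepsilon=a_x\delta_x$ for a single $x$, and $\varepsilon^2=\delta_{2x}$. As $\Gamma_0$ is divisible, the claim follows.

For the last statement, note that $\dim W$ depends only on $k$. It is zero if $k$ is algebraic over a finite field, and equals the cardinality of $k$ otherwise, by \cite{Frey; Jarden 1974}, Theorem 10.1.
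\qed

\section{Higher dimensions}
\label{higher}

Let $k$ be algebraically closed of any characteristic, and let $B=k[[t_1,\ldots,t_g]]$, with maximal ideal $\maxid$. A commutative formal group law $F(x,y)$ of dimension $g$ defines a convolution $M\star_FN$ of $B$-modules of finite length. It is the space $M\otimes_kN$, on which $t=(t_1,\ldots,t_g)$ acts through $F(t\otimes1,1\otimes t)$. For $g=1$, its isomorphism class does not depend on $F$, by \cite{Schroer 2009}, Section 2. From now on we assume $g\geq2$. This assumption enters through the following lemma.

\begin{lemma}
\label{multiplier}
Let $Q$ be a product of copies of $B$, and let $\lambda:\maxid\ra Q$ be a $k$-linear map with $\lambda(f)\in fQ$ for all $f\in\maxid\smallsetminus\maxid^2$. Then there is a unique $u\in Q$ with $\lambda(f)=fu$ for all $f\in\maxid$.
\end{lemma}

\proof
We may assume $Q=B$. Write $\lambda(f)=fu_f$ for $f\in\maxid\smallsetminus\maxid^2$. Suppose that $f,f'$ have linearly independent linear parts, and let $c\in k^\times$. The prime element $f+cf'$ divides
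$$
\lambda(f+cf')-(f+cf')u_f=cf'(u_{f'}-u_f),
$$
hence divides $u_{f'}-u_f$. These primes are pairwise nonassociated and infinite in number, so $u_f=u_{f'}$. Since $g\geq2$, it follows that $u_f$ does not depend on $f$. Finally, $\maxid\smallsetminus\maxid^2$ spans $\maxid$.
\qed

\begin{lemma}
\label{compactness}
Let $P,P'$ be free $B$-modules of finite rank, and let $(H_i)$ be a family of submodules of $H=\Hom_B(P,P')$, directed downwards. If each $H_i$ contains an isomorphism, then so does their intersection.
\end{lemma}

\proof
Choose $H_j$ whose image in the finite-dimensional space $H/\maxid H$ is smallest, and an isomorphism $\varphi\in H_j$. The sets $H_i\cap(\varphi+\maxid H)$ are nonempty closed affine subspaces with the finite intersection property. As a product of copies of $k$, the space $H$ is linearly compact. So these sets have a common element, which is an isomorphism by Nakayama's Lemma.
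\qed

\begin{theorem}
\label{rigidity}
Let $F,F'$ be formal group laws of dimension $g\geq2$. If $M\star_FN\simeq M\star_{F'}N$ for all cyclic $B$-modules $M,N$ of finite length, then $F=F'$.
\end{theorem}

\proof
Let $\Lambda=k[[z,x]]$, where $z$ and $x$ each stand for $g$ variables. Define $y,y'\in\Lambda^g$ by $z=F(x,y)=F'(x,y')$. We have to show $y=y'$. Fix an ideal $J\subset\maxid$ of finite colength, and put
$$
P=\Lambda/J(y)\Lambda,\qquad P'=\Lambda/J(y')\Lambda.
$$
Both $(x,y)$ and $(z,y)$ are coordinate systems of $\Lambda$. So $P$ is free of rank $\dim(B/J)$ over $k[[x]]$ and over $k[[z]]$. The elements $z_i-x_i$ are nilpotent in $P$. Regarding $P$ as a $B$-module via $z$, we have $(B/I)\star_F(B/J)=P/I(x)P$. The same statements hold for $P'$. For nonzero $f\in\maxid$ put
$$
H_f=\{\varphi\in\Hom_{k[[z]]}(P,P')\mid\varphi(f(x)P)\subset f(x)P'\}.
$$

\emph{Step 1: Each $H_f$ contains an isomorphism.}
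Let $I=(f)+\maxid^N$. By assumption there is an isomorphism $P/I(x)P\ra P'/I(x)P'$. It lifts to an isomorphism $\varphi:P\ra P'$, because these are free modules of the same rank over a local ring. Given $n$, we take $N$ so large that $\maxid(x)^NP'\subset\maxid(z)^nP'$. Then
$$
\varphi(f(x)P)\subset f(x)P'+\maxid(z)^nP'.
$$
For $n=1,2,\ldots$ these conditions define a decreasing sequence of submodules. Their intersection is $H_f$, by Krull's Theorem. Now apply Lemma \ref{compactness}.

\emph{Step 2: One isomorphism lies in $H_f$ for all squarefree $f$.}
Let $f'\in B$ be coprime to $f$. Then $f'(x)$ is a nonzerodivisor on $P/f(x)P$. So is $f'(z)$, which differs from it by a nilpotent element. For the same reason, some power of $f'(z)$ lies in $f'(x)P$. Hence
$$
f(x)P=\{v\in P\mid f'(z)^jv\in f(x)f'(x)P\text{ for some }j\},
$$
and likewise for $P'$. This shows $H_{ff'}\subset H_f$. So the $H_f$ with $f$ squarefree are directed downwards. By Lemma \ref{compactness}, they contain a common isomorphism $\varphi$.

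\emph{Step 3: The map $\varphi$ is $\Lambda$-linear.}
Fix $v\in P$, and apply Lemma \ref{multiplier} to the map $f\mapsto\varphi(f(x)v)$, with values in the free $k[[x]]$-module $P'$. We obtain a unique $\varphi'(v)\in P'$ such that
$$
\varphi(f(x)v)=f(x)\varphi'(v)\quad\text{for all }f\in\maxid.
$$
By uniqueness, $\varphi'$ is $k[[z]]$-linear. We have
$$
x_1\varphi'(x_1v)=\varphi(x_1^2v)=x_1^2\varphi'(v)=x_1\varphi(x_1v).
$$
So $\varphi'=\varphi$ on $x_1P$, which contains $z_1^jP$ for large $j$. As $P'$ is torsion-free over $k[[z]]$, we get $\varphi'=\varphi$. Thus $\varphi$ commutes with the $x_i$, and is $\Lambda$-linear.

\emph{Step 4: Conclusion.}
Comparing annihilators gives $J(y)\Lambda=J(y')\Lambda$. We apply this to $J=(f)+\maxid^N$ for all $N$. By Krull's Theorem, $f(y')\in f(y)\Lambda$ for every $f\in\maxid$. The ring $\Lambda=k[[x,y]]$ is a product of copies of $k[[y]]$. So Lemma \ref{multiplier} yields $u\in\Lambda$ with $f(y')=uf(y)$ for all $f\in\maxid$. Taking $f=t_1$ and $f=t_1^2$ shows $u^2=u$ and $u\neq0$. Hence $u=1$ and $y'=y$.
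\qed

\medskip
For an abelian variety $X$, the Fourier--Mukai transformation identifies unipotent bundles and their tensor product with finite length modules over the formal group of the dual $\hat X$ and their convolution (\cite{Mukai 1978}, Theorem 4.12; \cite{Mukai 1981}).

\begin{corollary}
Let $X,X'$ be abelian varieties of dimension $g\geq2$. The formal groups of their duals are isomorphic if and only if there is a $k$-linear equivalence $\Psi$ between their categories of unipotent bundles with $\Psi(\shV\otimes\shV')\simeq\Psi(\shV)\otimes\Psi(\shV')$ for all $\shV,\shV'$. These isomorphisms are not required to be natural.
\end{corollary}

\proof
An isomorphism of formal groups clearly gives such an equivalence. Conversely, $\Psi$ induces an isomorphism between the centers of the two categories, which are the coordinate rings of the formal groups. Use it to identify both rings with $B$. Then $\Psi$ is a $B$-linear autoequivalence. On $B/\maxid^n$-modules it is given by an invertible module, by Morita theory, so it fixes every isomorphism class. Now Theorem \ref{rigidity} applies.
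\qed

\medskip
The multiplication table depends on $X$ even if one allows arbitrary bijections between the indecomposable bundles.

\begin{proposition}
Let $p>0$. The indecomposable unipotent bundles $\shV$ on $X$ with $\shV\otimes\shV\simeq\shV^{\oplus p}$ correspond bijectively to the subgroup schemes of order $p$ in the formal group of $\hat X$.
\end{proposition}

\proof
Let $M$ be indecomposable with $M\star M\simeq M^{\oplus p}$. Then $M$ has length $p$. Let $Z$ be its schematic support. The schematic support of $M\star M$ is the image of $Z\times Z$ under addition. So the finite scheme $Z$ is closed under addition, hence is a subgroup scheme. Its coordinate ring is local and self-injective, so the faithful module $M$ has a free summand. Thus $M\simeq\O_Z$. The converse is clear.
\qed

\medskip
There are $(p^g-1)/(p-1)$ such subgroups if $X$ is ordinary, and infinitely many if $X$ is a product of $g\geq2$ supersingular elliptic curves. I do not know whether the multiplication table alone, without an equivalence of categories, determines the formal group up to an automorphism of $k$.

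\end{document}
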